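# One implication forces diassociativity, and a Moufang theorem for ARIF loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinyon, Kunen and Phillips proved that every ARIF loop is diassociative. We replace the ARIF identity by a strictly weaker implication and give a short proof. The resulting class generates the whole variety of diassociative loops. We also extend the conclusion from two generators to any finite number: in an ARIF loop, and more generally, finitely many explicit associativity relations decide whether given elements generate a group. For three elements of a RIF loop or a flexible C-loop, four equations suffice and no three do.

## 1. Known and new results

A loop has the *inverse property* (IP) if $x^{-1}(xy)=y=(yx)x^{-1}$. It then satisfies $(xy)^{-1}=y^{-1}x^{-1}$. A loop is *flexible* if $(xy)x=x(yx)$, and *diassociative* if any two elements generate a group. An *ARIF loop* is a flexible loop satisfying
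$$(ws)(tst)=(w(sts))t \tag{ARIF}$$
and its mirror image. ARIF loops have the IP. They include the *RIF loops*, which are the IP loops whose inner mappings preserve inverses, and hence all Moufang and Steiner loops. They also include the flexible *C-loops*, where a C-loop satisfies $((xy)y)z=x(y(yz))$. See [KKP] for these facts.

### Previous results

* Moufang [M] proved that three elements of a Moufang loop with $(xy)z=x(yz)$ generate a group. Drápal [D] gave a shorter proof. This statement holds in some varieties of Steiner loops [DV], but fails for Steiner loops in general [KKP].
* Kinyon, Kunen and Phillips [KKP] proved that **every ARIF loop is diassociative**. Their proof is a long induction, and they remark that they know no simpler one.
* Britten, Kinyon, Kunen and Phillips [BKKP] proved that *stepping-up loops*, which include the semi-universally flexible IP loops, are diassociative. These are the flexible alternative IP loops in which, if $x,y,z$ associate in every order and with all choices of inverses, then so do $x,y,yz$. Some Steiner loops are not stepping-up, so this result does not extend the ARIF theorem.
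* Kowalski [K] proved that diassociativity has no finite equational basis, even relative to power-associative IP loops.

I know of no earlier extension of the ARIF theorem to a larger class or to more than two generators.

### New results

Write $[x,a,y]$ for the *statement* $(xa)y=x(ay)$. Consider the condition that, for all $x,a,y$,
$$[x,a,y]\ \Longrightarrow\ [x,\,a,\,a(ay)]. \tag{Q}$$

**Theorem A.** *Every flexible IP loop satisfying* (Q) *is diassociative. Conversely, every diassociative loop is a homomorphic image of a flexible IP loop satisfying* (Q).

Every ARIF loop satisfies (Q), so Theorem A contains the main theorem of [KKP]. Its proof does not use that theorem. By the converse, the hypotheses imply no identities beyond those that hold in all diassociative loops. The class contains finite loops that are neither ARIF nor stepping-up (Example 1). I do not claim that it contains every stepping-up loop.

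For more generators we need neither flexibility nor the full strength of (Q). The following weaker condition suffices:
$$(xa^{-1})(ay)=xy=(xa)(a^{-1}y)\ \Longrightarrow\ ((xa)a)\,(a^{-1}(a^{-1}y))=xy. \tag{T}$$
A word, not necessarily reduced, *associates* if all its bracketings have the same value.

**Theorem B.** *Let $L$ be an IP loop satisfying* (T), *for example any ARIF loop. Elements $x_1,\dots,x_n\in L$ generate a group if and only if every word of length at most $4(3^n-1)$ in $x_1^{\pm1},\dots,x_n^{\pm1}$ associates.*

In particular, in contrast with Kowalski's theorem, diassociativity is finitely based relative to the IP and (T). The numerical bound is not claimed to be optimal. For the two main subclasses of ARIF loops there is a sharper result.

**Theorem C.** *Let $L$ be a RIF loop or a flexible C-loop.*

1. *Elements $x,y,z$ generate a group if and only if*
$$[x,y,z],\qquad [y,z,x],\qquad [z,x,y],\qquad (xy)(y^{-1}z)=xz .$$
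*In neither class can these be replaced by any three equations in $x,y,z$.*
2. *Elements $x_1,\dots,x_n$ generate a group if and only if $(a^{-1}b)(b^{-1}c)=a^{-1}c$ for all $a,b,c$ among the $2^n$ products $x_{i_1}(x_{i_2}(\cdots x_{i_k}))$ with $i_1<\dots<i_k$ and $k\ge0$.*

## 2. Preliminaries

All loops below have the IP. Put $L_a(z)=az$, $R_a(z)=za$ and $d(a,b)=a^{-1}b$. The IP gives
$$[x,a,y]\iff[y^{-1},a^{-1},x^{-1}]\iff[xa,a^{-1},ay]. \tag{1}$$

Let $F(a,b,c)$ be the statement $d(a,b)\,d(b,c)=d(a,c)$. The equations $uv=w$, $u^{-1}w=v$ and $wv^{-1}=u$ are equivalent, so **$F$ is symmetric in its three arguments**. It holds if two arguments coincide or one of them is $1$. Moreover,
$$
\begin{aligned}
F(a,b,c)&\iff[b^{-1},a,a^{-1}c]\\
&\iff d(a^{-1}b,a^{-1}c)=d(b,c)\iff F(a^{-1},a^{-1}b,a^{-1}c).
\end{aligned}\tag{2}
$$

**ARIF loops satisfy (Q).** Put $v=ay$, and substitute $s=v^{-1}$, $t=av$, $w=xv$ in (ARIF). Then $ws=x$, $ts=a$, $tst=at$ and $sts=v^{-1}a=y^{-1}$. We obtain
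$$x(at)=\big((x(ay))\,y^{-1}\big)\,t,\qquad t=a(ay). \tag{3}$$
If $[x,a,y]$ holds, the right side is $(xa)t$, as required.

The next lemma derives from (Q) a parity phenomenon that was observed for ARIF loops in [KKP, §3].

**Lemma 1.** *Let $L$ satisfy* (Q), *and put $a^n=L_a^n(1)$.*

* (a) *$L_{a^n}=L_a^n$ and $R_{a^n}=R_a^n$ for all $n\in\mathbb Z$.*
* (b) *The truth of $[xa^m,a,a^ny]$ depends only on the parities of $m$ and $n$.*
* (c) *If three consecutive terms of $u_k=(xa^k)(a^{-k}y)$ are equal, then all terms are equal. In particular,* (T) *holds.*
* (d) *$F(a,b,c)\iff F(a,b,a^2c)$.*
* (e) *If $L$ is flexible, then $(x^iy^m)(y^nx^j)=x^i(y^{m+n}x^j)$ for all integers $i,j,m,n$.*

*Proof.* Applying (Q) to $[xa,a^{-1},ay]$ and using (1) gives $[x,a,y]\Rightarrow[x,a,L_a^{-2}y]$. So (Q) is an equivalence. Taking inverses gives $[x,a,y]\iff[R_a^2x,a,y]$.

Since $[x,a,1]$ and $[x,a,a^{-1}]$ hold, we have $(xa)a^n=xa^{n+1}$ for all $x$ and $n$. Hence $R_{a^n}=R_a^n$. Taking inverses gives $(a^n)^{-1}=a^{-n}$ and $L_{a^n}=L_a^n$. This proves (a) and (b).

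The equation $u_{k+1}=u_k$ is $[xa^k,a,a^{-k-1}y]$, so (b) gives (c). Statements (2) and (b) give (d).

For (e), it suffices to prove $[x^iy^m,y,y^nx^j]$ for all $m,n$. By (b) we may take $m,n\in\{0,-1\}$. The two cases with $m=n$ hold because $L_x$ commutes with $R_x$. The other two say that $(x^iy^e)(y^{-e}x^j)=x^{i+j}$ for $e=\pm1$. They hold because $y^{-e}x^j=(x^iy^e)^{-1}x^{i+j}$. ∎

## 3. A closure operation in free groups

Let $\Phi_n$ be the free group on $\xi_1,\dots,\xi_n$. An element is *primitive* if it belongs to a basis. A *step* derives an end term of
$$pq,\quad ptq,\quad pt^2q,\quad pt^3q\qquad(t\text{ primitive})$$
from the other three terms. Let $\operatorname{cl}(B)$ be the closure of a set $B$ under steps. Let $\operatorname{cl}_r(B)$ be its closure under those steps whose four terms have length at most $r$. Translations and inversion carry steps to steps.

Put $\eta=\xi_n$. For $h\in\Phi_{n-1}$ and $e=\pm1$, we use the progressions
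$$p\,\eta^eh\eta^e\,q,\qquad p\,\eta^e\,q,\qquad p\,h^{-1}q,\qquad p\,h^{-1}\eta^{-e}h^{-1}q, \tag{I}$$
$$p\,\eta^{-e}q,\qquad pq,\qquad p\,\eta^eq,\qquad p\,\eta^{2e}q. \tag{II}$$
The terms of (I) are $p(\eta^eh)^kh^{-1}q$ for $k=2,1,0,-1$.

Define $B_0=\{1\}$ and $B_n=B_{n-1}EB_{n-1}EB_{n-1}$, where $E=\{1,\xi_n,\xi_n^{-1}\}$. The set $B_n$ is closed under inversion and contains $1$ and all $\xi_i^{\pm1}$. Its elements have length at most $\ell_n=3^n-1$.

The next proof adapts Burnside's argument [B] that finitely generated groups of exponent three are finite.

**Lemma 2.** *For each letter $s=\xi_i^{\pm1}$ we have $sB_n\subseteq\operatorname{cl}_{2\ell_n}(B_n)$. Consequently $\operatorname{cl}(B_n)=\Phi_n$.*

*Proof.* We induct on $n$, the case $n=0$ being trivial. Put $C=B_{n-1}$, $\ell=\ell_{n-1}$ and $S=\operatorname{cl}_{6\ell+4}(B_n)$. Note that $6\ell+4=2\ell_n$. Applying the induction hypothesis one letter at a time gives $CC\subseteq\operatorname{cl}_{3\ell}(C)$.

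Call an element *small* if it is a product, in some order, of at most five elements of $C$ and at most two letters $\eta^{\pm1}$. Every small element lies in $S$. Indeed, if no two $C$-factors are adjacent, it lies in $B_n$. If two are adjacent, the remaining factors have total length at most $3\ell+2$. The element is then derived, within length $6\ell+2$, from small elements with fewer $C$-factors.

An element of $sB_n$ is small unless it has the form
$$\eta^e g\,\eta^f h\,\eta^{e'}k,\qquad g,h,k\in C,\quad e,f,e'\in\{\pm1\}.$$
If $e=f$ or $f=e'$, then (I) derives it from small elements. Otherwise $e'=e=-f$, and (II) derives it from
$$\eta^egh\eta^ek,\qquad \eta^eg\eta^eh\eta^ek,\qquad (\eta^eg\eta^e)(\eta^eh\eta^e)k .$$
The first two have been dealt with. Applying (I) to each bracket in turn derives the third from small elements. All words in these steps have length at most $5\ell+4$. Thus $sB_n\subseteq S$.

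Finally, $s\operatorname{cl}(B_n)=\operatorname{cl}(sB_n)\subseteq\operatorname{cl}(B_n)$ for every letter $s$, so $\operatorname{cl}(B_n)=\Phi_n$. ∎

**Lemma 3.** *In $\Phi_2=\langle\xi,\eta\rangle$ put $\Xi=\langle\xi\rangle$, $\mu=\eta\xi\eta^{-1}$ and*
$$D=\Xi\ \cup\ \Xi\eta^{\pm1}\Xi\ \cup\ \Xi\mu^{\pm1}.$$
*Then $\operatorname{cl}(D)=\Phi_2$.*

*Proof.* Put $S=\operatorname{cl}(D)$, and write $v\equiv w$ for "$v\in S\iff w\in S$". Let $p,q,h\in\Xi$. By (I), $p\eta^eh\eta^eq\in S$. Using (II) and then (I), with both middle terms in $S$ each time, we get
$$p\eta h\eta^{-1}q\equiv p\eta h\eta^2q\equiv ph^{-1}\eta^{-1}h^{-1}\eta q,$$
$$p\eta h\eta^{-1}q\equiv p\eta^{-2}h\eta^{-1}q\equiv p\eta^{-1}h^{-1}\eta h^{-1}q .$$
Therefore
$$(ph)\,\eta h\eta^{-1}\,q\ \equiv\ p\,\eta^{-1}h^{-1}\eta\,q\ \equiv\ p\,\eta h\eta^{-1}\,(hq). \tag{4}$$

For $h=\xi^e$ this gives $\xi^{i+e}\mu^e\xi^k\equiv\xi^i\mu^e\xi^{k+e}$, so $\Xi\mu^{\pm1}\Xi\subseteq S$. Steps with $t=\mu$ now give $\Xi\eta\Xi\eta^{-1}\Xi\subseteq S$. Then (4) gives $\Xi\eta^{-1}\Xi\eta\Xi\subseteq S$. So $S$ contains every word with at most two letters $\eta^{\pm1}$. In particular $B_2\subseteq S$, and Lemma 2 applies. ∎

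## 4. Proof of Theorem A

### 4.1. Diassociativity

Let $L$ be a flexible IP loop satisfying (Q). We use Lemma 1(a) without comment.

**Lemma 4.** *Let $x,y\in L$, and let $O$ be the orbit of $1$ under $\langle L_x,L_y\rangle$. Then $(xy)z=x(yz)$ for all $z\in O$.*

*Proof.* Call $z$ *regular* if $F(x^e,y^f,z)$ holds for all $e,f\in\{\pm1\}$. Put $X=\langle x\rangle$ and $Y=\langle y\rangle$. By Lemma 1(e), all elements of $YX$ are regular.

Write $b\perp c$ if $d(y^kb,y^kc)$ is independent of $k$. By (2) and Lemma 1(c), this holds exactly when $F(y,b,c)$ and $F(y^{-1},b,c)$ both hold. From the definition and Lemma 1(d),
$$b\perp c\ \Longrightarrow\ y^kb\perp y^kc\quad\text{and}\quad b\perp b^2c. \tag{5}$$

*Claim. If $Z\subseteq L$ satisfies $XZ=Z$ and all elements of $YZ$ are regular, then all elements of $X(YZ)$ are regular.*

We must prove $F(x^e,y^f,x^k(y^jz))$ for $z\in Z$. By Lemma 1(d), only the parity of $k$ matters. The case $k=0$ is the hypothesis, so take $k=e$. The hypothesis is unchanged when $x$ is replaced by $x^{-1}$, so take $e=1$. It remains to prove $x\perp x(y^jz)$.

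Put $w=y^jx$ and $v=x^{-1}z\in Z$. Since $z$ is regular, $d(w,y^jz)=d(x,z)=v$. Hence $y^jz=wv$. Since $y^{-j}v$ is regular, (5) gives in turn
$$x\perp y^{-j}v,\qquad w\perp v,\qquad w\perp w^2v,\qquad x\perp c,$$
where $c=y^{-j}(w^2v)$. The last relation also gives $d(x,c)=d(w,w^2v)=wv=y^jz$. So $c=x(y^jz)$, and the claim follows.

Start with $Z=X$, and apply alternately the claim and its version with $x,y$ interchanged. All elements of $YX$, $X(YX)$, $Y(X(YX)),\dots$ are regular, and the union of these sets is $O$. For $z\in O$ we therefore have $F(x^{-1},y,yz)$, which is the assertion. ∎

Fix $x,y\in L$. Let $\Phi=\Phi_2$ act on $L$, with $\xi$ acting as $L_x$ and $\eta$ as $L_y$. Let $\varphi(g)$ be the image of $1$ under $g$, so that $O=\varphi(\Phi)$. We show that $\varphi$ is a homomorphism. Its image is then a group containing $x$ and $y$.

Call $g\in\Phi$ *exact* if it acts on $O$ as $L_{\varphi(g)}$, that is, if $\varphi(gh)=\varphi(g)\varphi(h)$ for all $h$. If $g$ is exact, then so is $g^k$ for every $k\in\mathbb Z$, and $\varphi(g^k)=\varphi(g)^k$.

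**Step 1. Every primitive element is exact.** Suppose that $(p,q)$ is a basis consisting of exact elements, as $(\xi,\eta)$ is. The orbit of $1$ under $\langle L_{\varphi(p)},L_{\varphi(q)}\rangle$ is then $O$. Lemma 4, applied to $\varphi(p)$ and $\varphi(q)$, shows that $pq$ is exact. By Nielsen's theorem, every basis arises from $(\xi,\eta)$ by repeatedly replacing $(p,q)$ with $(q,p)$, $(p^{-1},q)$ or $(pq,q)$. This proves the assertion.

**Step 2. Each set $S_h=\{g:\varphi(g)\varphi(h)=\varphi(gh)\}$ is closed under steps.** Conjugates of primitive elements are primitive, so the terms of a step can be written as $t^kg$ with $t$ primitive. Put $a=\varphi(t)$. By Step 1, $t^kg\in S_h$ if and only if
$$\big(\varphi(g)^{-1}a^{-k}\big)\big(a^k\varphi(gh)\big)=\varphi(h).$$
By Lemma 1(c), if this holds for three consecutive $k$, then it holds for all $k$.

**Step 3. $\varphi(g^{-1})=\varphi(g)^{-1}$ for all $g$.** The set $S_\xi$ contains $1$ and all primitive elements. It is invariant under left multiplication by $\Xi$, because $L_x$ commutes with $R_x$. Hence it contains $D$, and $S_\xi=\Phi$ by Lemma 3. By symmetry, $S_\eta=\Phi$.

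So for each letter $s\in\{\xi^{\pm1},\eta^{\pm1}\}$ we have both $\varphi(gs)=\varphi(g)\varphi(s)$ and $\varphi(sg)=\varphi(s)\varphi(g)$. The assertion follows by induction on the length of $g$.

**Step 4. $\varphi$ is a homomorphism.** Write $g\sim h$ if $\varphi(g)^{-1}\varphi(h)=\varphi(g^{-1}h)$. By Step 3, this relation is symmetric and $\{g:g\sim h\}=S_h^{-1}$. That set is closed under steps. Applying Lemma 3 in each variable, it suffices to prove $g\sim h$ for $g,h\in D$.

If either element is exact, there is nothing to prove. Otherwise $g=\xi^i\mu^e$ and $h=\xi^k\mu^f$. Put $u=\varphi(\mu)$. Since $\xi$ and $\mu$ are exact, Lemma 1(e) gives
$$\varphi(g)^{-1}\varphi(h)=(u^{-e}x^{-i})(x^ku^f)=u^{-e}(x^{k-i}u^f)=\varphi(g^{-1}h).$$
Thus $L$ is diassociative. ∎

### 4.2. The converse

We use the standard free completion of a partial linear space. Let $M$ be a diassociative loop. We build a set $P$ as a union of infinite cyclic groups, called *points*, any two of which meet only in a common identity element. Certain subsets, called *lines*, are free groups of rank two whose maximal cyclic subgroups are points.

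Start with at least two points, no lines, and a surjection $\pi$ onto $M$ that is a homomorphism on each point. At each stage, for every pair of distinct points $\langle a\rangle,\langle b\rangle$ not yet on a common line, adjoin the line $\langle a\rangle*\langle b\rangle$. Its elements outside $\langle a\rangle\cup\langle b\rangle$ are new, and its other maximal cyclic subgroups become new points. Since $M$ is diassociative, $\pi$ extends to a homomorphism on this line.

In the union $P$ of all stages, two distinct points lie on exactly one line. Multiplying within lines makes $P$ a diassociative loop, and $\pi:P\to M$ is a surjective homomorphism. To prove (Q), it suffices to show that $[x,a,y]$ forces $x,a,y$ to lie on a common line.

Suppose that they do not, and put $w=(xa)y=x(ay)$. Choose a line containing each of the triples
$$(x,a,xa),\qquad(a,y,ay),\qquad(xa,y,w),\qquad(x,ay,w).$$
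Any two of the triples generate $\langle x,a,y\rangle$, so the four lines are distinct. Each triple together with one further element also generates $\langle x,a,y\rangle$, so no triple lies in a cyclic group. Hence the entries of each triple are different from $1$ and lie in three distinct points.

Among the four lines, take one created at the latest stage. Only two of its points existed earlier, so some entry of its triple lies in a point created with it. That entry also belongs to a second triple, whose line must have been created later still. This contradiction completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

**Lemma 5.** *Let $1\in S\subseteq L$ and $X\subseteq L$. Suppose that for every $x\in X\cup X^{-1}$, the map $L_x$ sends $S$ into $S$ and preserves $d$ on $S$. Then $X$ generates a group contained in $S$.*

*Proof.* The group $G=\langle L_x:x\in X\rangle$ acts on $S$ and preserves $d$. For $g\in G$ and $b\in S$ we have $d(g(1),g(b))=b$, so $g(b)=g(1)b$. Thus $g\mapsto g(1)$ is a homomorphism $G\to L$. Its image lies in $S$ and contains $X$. ∎

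Call a set *flat* if $F$ holds for all triples of its elements.

**Lemma 6.** *Let $L$ satisfy* (T), *and let $p_{k+1}=p_kt$ for $k=0,1,2$. If $S$ is flat and contains $1,p_0,p_1,p_2$, then $S\cup\{p_3\}$ is flat.*

*Proof.* Let $a,b\in S$. For $k=0,1$, flatness gives
$$a^{-1}p_{k+1}=(a^{-1}p_k)t,\qquad p_{k+1}^{-1}b=t^{-1}(p_k^{-1}b).$$
It also gives $(a^{-1}p_k)(p_k^{-1}b)=a^{-1}b$ for $k=0,1,2$. Applying (T) to the elements $a^{-1}p_1$, $t$, $p_1^{-1}b$ yields
$$\big((a^{-1}p_2)t\big)\big(t^{-1}(p_2^{-1}b)\big)=a^{-1}b. \tag{6}$$
With $b=1$ this says $(a^{-1}p_2)t=a^{-1}p_3$. With $a=1$ it says $t^{-1}(p_2^{-1}b)=p_3^{-1}b$. Hence (6) is the statement $F(a,p_3,b)$. ∎

The condition in Theorem B is clearly necessary. Suppose that all words of length at most $4\ell_n$ associate. For $g\in\Phi_n$ of length $|g|\le4\ell_n$, let $\varphi(g)$ be the value of its reduced word at $x_1,\dots,x_n$. Then $\varphi(g^{-1})=\varphi(g)^{-1}$. Bracketing cancelling letters together shows that
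$$\varphi(g)\varphi(h)=\varphi(gh)\qquad\text{whenever }|g|+|h|\le4\ell_n. \tag{7}$$
In particular, $\varphi(B_n)$ is flat.

Let $S$ be the closure of $\varphi(B_n)$ under the rule
$$p,\ pt,\ (pt)t\in S\ \Longrightarrow\ ((pt)t)t\in S. \tag{8}$$
By Lemma 6, a maximal flat set containing $\varphi(B_n)$ is closed under (8). So $S$ is flat.

If $g_0,\dots,g_3$ are the terms of a step and have length at most $2\ell_n$, then (7) shows that $d(\varphi(g_k),\varphi(g_{k+1}))$ is independent of $k$. Hence $\varphi(\operatorname{cl}_{2\ell_n}(B_n))\subseteq S$. Lemma 2 now gives $x\,\varphi(B_n)\subseteq S$ for each $x=x_i^{\pm1}$.

Since $S$ is flat and contains $x^{-1}$, the map $L_x$ preserves $d$ on $S$, by (2). Therefore $\{s\in S:xs\in S\}$ is closed under (8). It contains $\varphi(B_n)$, so it equals $S$. Lemma 5 finishes the proof. ∎

## 6. Proof of Theorem C

Let $L$ be a RIF loop or a flexible C-loop. It is ARIF, hence diassociative. Call a subset *reflective* if it contains $1$ and is closed under $(p,q)\mapsto qp^{-1}q$. Such a set is closed under inversion. We need three facts.

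**(i) For all $a,b$, the set $\{c:F(a,b,c)\}$ is reflective.** In particular, $F$ is unaffected by inverting any argument.

By (2), it suffices to show that every set $\{c:[c,a,b]\}$ is reflective. This set is the fixed set of the inner mapping $R_{ab}^{-1}R_bR_a$. In a RIF loop, inner mappings preserve inverses, and Greer [G] proved that they satisfy $\theta(qpq)=\theta(q)\theta(p)\theta(q)$. In a C-loop, every square lies in the nucleus [PV], that is, it associates with all pairs in every position. There the assertion follows from $qp^{-1}q=(qp^{-1})^2p$.

**(ii) A reflective set $S$ containing $a$, $b$ and $ab$ contains the group $H=\langle a,b\rangle$.**

The set $S\cap H$ is invariant under the group $\Gamma$ generated by the maps $P_g:h\mapsto ghg$ for $g=a,b,ab$. The map $P_{ab}^{-1}P_aP_b$ is right multiplication by $bab^{-1}a^{-1}$. Conjugation by $P_g$ turns right multiplication by $c$ into right multiplication by $g^{-1}cg$. So $\Gamma$ contains all right multiplications by the commutator subgroup $H'$. Modulo $H'$, the maps $P_a$ and $P_b$ multiply by $a^2$ and $b^2$. Since $1,a,b,ab\in S$, we get $H\subseteq S$.

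**(iii) Let $S$ be the reflective closure of a set $B\ni1$. If $L_x$ preserves $d$ on $S$ and $xB\subseteq S$, then $xS\subseteq S$.**

Indeed, $qp^{-1}q$ is the unique element $r$ with $d(q,r)=d(p,q)$. So $\{s\in S:xs\in S\}$ is reflective.

### Part 1

Necessity is clear, so assume the four equations. By (i) and (ii), to verify $F$ with one argument ranging over $\langle a,b\rangle$, it suffices to test $a$, $b$ and $ab$.

*(α) $F(x,g,h)$ holds for $g,h\in\langle y,z\rangle$.* Up to inverting arguments, the first, second and fourth equations are $F(x,y,yz)$, $F(x,z,yz)$ and $F(x,y,z)$. This proves (α).

Since the fourth equation is equivalent to the symmetric statement $F(x,y,z)$, the hypotheses are invariant under cyclic permutations of $x,y,z$. Consequently (α), and its consequences (β) and (γ) below, hold for every permutation of $x,y,z$.

*(β) $F(x,g,h)$ holds for $g\in\langle x,y\rangle$ and $h\in\langle x,z\rangle$.* The only test case that is neither trivial nor a permuted case of (α) is $F(x,xy,xz)$. By (2), this is $F(x^{-1},y,z)$.

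*(γ) $F(x,g,h)$ holds for $g\in\langle x,y\rangle$ and $h\in\langle y,z\rangle$.* For $h=y$ use diassociativity, and for $h=z$ use (α). By (β) and diassociativity, $L_y^{-1}$ preserves $d$ on $\{x,g,yz\}$. So $F(x,g,yz)$ is equivalent to $F(y^{-1}x,y^{-1}g,z)$, which holds by (α).

Let $w=x(yz)$, and let $S$ be the reflective closure of
$$B=\{1,\ y,\ z,\ yz,\ x,\ xy,\ xz,\ w\}.$$
We check $F(x,b,b')$ for $b,b'\in B$. If neither is $w$, it follows from (α)–(γ) and diassociativity. The statement $F(x,yz,w)$ holds in the group $\langle x,yz\rangle$. For $b\in\langle x,y\rangle\cup\langle x,z\rangle$, the statement $F(x,b,w)$ is equivalent to $F(x^{-1},x^{-1}b,yz)$, which holds by (γ). By (i), the maps $L_x^{\pm1}$ therefore preserve $d$ on $S$.

By (ii), $S$ contains $\langle x,y\rangle$, $\langle x,z\rangle$ and $\langle x,yz\rangle$. So $x^{\pm1}B\subseteq S$, and (iii) gives $x^{\pm1}S\subseteq S$.

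Since $y(zx)=(yz)x\in S$, the set $S$ contains the analogue of $B$ for the triple $(y,z,x)$. Repeating this cyclically shows that all three cyclic shifts define the same set $S$. So $L_y^{\pm1}$ and $L_z^{\pm1}$ also send $S$ into itself and preserve $d$ on it. By Lemma 5, $x,y,z$ generate a group.

Example 4 below shows that three equations cannot suffice.

### Part 2

Necessity is again clear. Suppose that the set $B$ of the $2^n$ products is flat, and let $S$ be its reflective closure. We show by induction on $n$ that $S$ is a group and equals $\langle x_1,\dots,x_n\rangle$. The case $n=0$ is trivial. By (i), $S$ is flat, so every $L_s$ with $s\in S$ preserves $d$ on $S$.

Put $x=x_1$ and write $B=B'\cup xB'$, where $B'$ is the corresponding set for $x_2,\dots,x_n$. By induction, $S$ contains the group $H=\langle x_2,\dots,x_n\rangle$. By (ii), $\langle x,b\rangle\subseteq S$ for all $b\in B'$. So $x^{\pm1}S\subseteq S$ by (iii).

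In particular $xH\subseteq S$. By (ii), $S$ contains $Hx$ and is also the reflective closure of $H\cup Hx$. For $h,k\in H$, the map $L_h$ preserves $d(k,kx)=x$, so $h(kx)=(hk)x$. Hence $hS\subseteq S$ by (iii).

By Lemma 5, the $x_i$ generate a group contained in $S$. This group is reflective and contains $B$, so it equals $S$. ∎

## 7. Strictness and sharpness

Let $G$ be a group, $A$ an abelian group, and $f:G\times G\to A$ a function that vanishes when either argument is $1$. Let $E(G,f)$ be the loop on $G\times A$ with
$$(g,\alpha)(h,\beta)=(gh,\ \alpha+\beta+f(g,h)).$$
A triple lying over $(g,h,k)$ associates exactly when
$$\delta f(g,h,k):=f(g,h)+f(gh,k)-f(h,k)-f(g,hk)=0 .$$

For a proper subgroup $K\cong\mathbb F_p^2$ of $G$, let $f_K:G\times G\to\mathbb F_p$ be the determinant on $K\times K$ and zero elsewhere. Separating pairs that lie in $K$ from those that do not gives the following.

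* $E(G,f_K)$ is a flexible IP loop.
* If $p\mid N$ and $G$ has exponent dividing $N$, then $L_a^N=R_a^N=\mathrm{id}$ for all $a$.
* For $k,k'\in K$ and $g\notin K$ we have $\delta f_K(k,k',g)=f_K(k,k')$. So no subloop projecting onto $G$ is associative.

**Example 1: the hypotheses are strictly weaker than ARIF.** Take $G=\mathbb F_3^3$ and $K=\langle e_1,e_2\rangle$. Let
$$f_0(u,v)=(u_3-v_3)(u_1v_2-u_2v_1),$$
the classical function defining a commutative Moufang loop of order $81$. Expanding gives $\delta f_0=\det$. The restriction of $f_K$ to any plane is bilinear, so $\delta f_K$ vanishes on linearly dependent triples.

In the loop $E(G,(f_0,f_K))$ of order $243$, a triple therefore associates exactly when its image in $G$ is dependent. So this is a flexible IP loop satisfying (Q). It is not ARIF: identity (3) would force $\delta f_K(x,a,y)=\delta f_K(x,a,y+2a)$, whereas
$$\delta f_K(e_1,e_3,e_2)=0,\qquad\delta f_K(e_1,e_3,e_2+2e_3)=-1 .$$

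Its direct product with a finite Steiner loop that is not stepping-up (one appears in Example 4) satisfies the hypotheses of Theorem A, but is neither ARIF nor stepping-up. The displayed values also show that $E(G,f_K)$ violates (Q). That loop satisfies (T), because its translations have order dividing three.

**Example 2: the exponent in (Q) cannot be raised.** For every $N\ge3$, Theorem A fails if $a(ay)$ is replaced by $L_a^N(y)$. If an odd prime $p$ divides $N$, let $G$ be the nonabelian group of order $p^3$ and exponent $p$. Otherwise $4\mid N$, and we take $p=2$ and $G=\mathbb Z_4\times\mathbb Z_2$.

In both cases $G$ has two generators and a proper subgroup $K\cong\mathbb F_p^2$. The flexible IP loop $E(G,f_K)$ satisfies the modified implication, since $L_a^N=\mathrm{id}$. It is not diassociative, since two of its elements generate a subloop projecting onto $G$.

**Example 3: a limit to Theorem B.** Condition (T) says that three consecutive equal terms of $(R_a^kx)(L_a^{-k}y)$ force this sequence to be constant. If "three" is replaced by a prime $p\ge665$, then no length bound works for four generators.

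By the Novikov–Adian theorem [A], there is an infinite two-generated group $G_0$ of exponent $p$. Given $m$, choose $b\ne1$ in $G_0$ whose nontrivial powers all have length greater than $m$. This is possible because distinct nontrivial cyclic subgroups of $G_0$ meet trivially. Put $G=G_0\times G_0$ and $K=\langle b\rangle\times\langle b\rangle$.

In $E(G,f_K)$ the sequences above have period $p$, so the modified condition holds. Words of length at most $m$ in lifts of the four generators associate, because $f_K$ vanishes on all pairs of their subproducts. Yet these lifts do not generate a group.

**Example 4: four equations are needed in Theorem C.** Let $G=\mathbb F_2^3$, and let $f_O$ be the $\mathbb F_2$-valued sign function of the octonion basis. Then $\delta f_O=1$ exactly on the independent triples. For a plane $K$, we have
$$\delta f_K(u,v,w)=1\iff u,v,w\text{ are independent and }u+w\notin K .$$
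Indeed, for an independent triple, the four pairs occurring in $\delta f_K$ span precisely the four planes that miss $u+w$. For instance, if $K$ consists of the vectors of even weight, then $E(G,f_K)$ is a Steiner loop in which lifts of $e_1,e_2,e_3$ violate the stepping-up condition.

Let $W$ be the span of $f_O$ and the seven functions $f_K$. On independent triples, $\delta W$ consists of the functions $c+\lambda(u+w)$ with $c\in\mathbb F_2$ and $\lambda$ linear. So $\dim\delta W=4$.

For $f\in W$, the loop $E(G,f)$ is diassociative, since $\delta f$ vanishes on dependent triples. Its squares are central, so it is a flexible C-loop. Inner mappings commute with central multiplications and preserve the image in $G$. Since $g^{-1}=g\cdot g^2$ and $g^2$ depends only on that image, the loop is also RIF.

Suppose that three equations characterized the triples generating a group in one of the two classes. They would hold identically in groups. At the triple $(e_1,0),(e_2,0),(e_3,0)$ of $E(G,f)$, each would then be one homogeneous linear condition on $f$. Since $\dim\delta W=4$, some $f\in W$ with $\delta f\ne0$ satisfies all three conditions. For this $f$ the triple generates a nonassociative subloop, a contradiction. This completes the proof of Theorem C. ∎
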